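\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\D{\mathcal D}
\newcommand\EE{\mathcal E}
\newcommand\JJ{\mathcal J}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp thresholds for NLS ground states\\ on general metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adami, Serra and Tilli found a sharp transition from nonexistence to existence
of NLS ground states on a star graph with one terminal edge, and asked how
general it is. We show that the transition in the \emph{length} of the terminal
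edge is sharp when the edge is attached to an arbitrary noncompact graph without
ground states, at any point that does not lie in a dead end. The transition in
the \emph{mass} is sharp on every graph whose dead ends are segments, lollipops
or Y's. Neither condition can be dropped: the first result may fail at an
interior point of a terminal edge, and the second may fail for every other type
of dead end.
\end{abstract}

\noindent{\small Keywords: ground states, metric graphs, sharp thresholds,
level sets, nonlinear Schr\"odinger equation.}

\section{Introduction}
This paper concerns the minimizers of the NLS energy
\[
E(u,\G)=\frac12\int_\G|u'|^2dx-\frac1p\int_\G|u|^pdx,\qquad u\in H^1(\G),
\]
subject to $\|u\|_{L^2(\G)}^2=\mu$, which we call \emph{ground states of mass
$\mu$}. Here $p\in(2,6)$ is fixed, $\mu>0$, and $\G$ is a connected metric graph
with finitely many edges, at least one of which is a half-line. We write
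$\EE_\G(\mu)$ for the infimum of the energy, and $\beta=\frac{p-2}{6-p}$. A
ground state can be taken positive, and for some $\lambda>0$ it solves
\begin{equation}\label{nls}
u''+u^{p-1}=\lambda u
\end{equation}
with Kirchhoff conditions at the vertices (see \cite{ast1}).

Given a point $P\in\G$, let $\G_\ell$ be the graph obtained by attaching a
terminal edge of length $\ell$ at $P$, and let $\G_0=\G$. Adami, Serra and Tilli
\cite{ast2} proved that $\G_\ell$ has a ground state when $\mu^\beta\ell$ is
large. When $\G$ consists of three or more half-lines issuing from $P$, they
showed that the transition is \emph{sharp}: ground states exist if and only if
$\mu^\beta\ell\ge C^*$ (\cite[Theorem~4.4]{ast2}). Their proof uses the symmetry
among the half-lines, and they left open whether, and to what extent, the result
holds for other graphs.

On a general graph $\ell$ and $\mu$ are no longer linked by scaling, so there
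are two questions, one for each parameter. Both answers involve the following
notion. Suppose that an interior point of an edge disconnects $\G$, and that one
of the two pieces is bounded. We call the closure of this piece a \emph{dead
end}; the point is its \emph{root}, and the edge that starts at the root is its
\emph{stem}. Assumption (H) of \cite{ast1} says precisely that $\G$ has no dead
ends. A dead end is \emph{simple} if it is a \emph{segment}, a \emph{lollipop}
(a stem followed by a loop), or a \emph{Y} (a stem followed by two terminal
edges, its arms). Vertices of degree two are disregarded.

Our first result (Theorem~\ref{thmlength}) makes no assumption on $\G$. If $P$
lies in no dead end then, for every $\mu$, the lengths $\ell\ge0$ for which
$\G_\ell$ has no ground state form an \emph{interval}. In particular, if $\G$ has
no ground state of mass $\mu$, there is $\ell^*>0$ such that
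\[
\G_\ell\text{ has a ground state of mass }\mu\quad\iff\quad\ell\ge\ell^*.
\]
The second result (Theorem~\ref{thmmass}) states that, if all the dead ends of
$\G$ are simple, there is $\mu^*\in[0,\infty]$ such that
\[
\G\text{ has a ground state of mass }\mu\quad\iff\quad\mu\ge\mu^*.
\]
The number of dead ends, the rest of the graph and all the lengths are
arbitrary. For instance, one may attach any number of terminal edges at any
points of a graph that satisfies (H).

Section~\ref{secno} shows that these hypotheses are optimal in the following
sense. For \emph{every} topological type of dead end other than the three simple
ones, the real line with one such dead end has, for suitable lengths, no sharp
mass threshold (Theorem~\ref{nomass}). Moreover, the length threshold may fail
already when $\G$ is a star graph and $P$ is an interior point of a terminal edge
(Theorem~\ref{nolength}). Individual graphs outside our classes may still have a
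sharp threshold, and we do not classify them.

Related work after \cite{ast2} has dealt with asymptotic regimes, such as large
mass in the cubic case \cite{bmp}, with sufficient conditions for existence or
nonexistence of minimizers of the action \cite{ddgst}, and with the phase plane
analysis of graphs with a single junction \cite{act}. Forks with many arms are
known to have no ground state at certain masses \cite[Corollary~5.2]{ast2}, and a
gap in the masses of their action ground states is found in \cite{gap}. To our
knowledge, the sharp transition had not been established for any general class
of graphs.

The proofs use no symmetry. We pass to the action, as in \cite{dst}, and compare
the flux of a minimizer through its level sets with that of the soliton. The
difference of the actions is an integral of the difference of the fluxes against
an explicit kernel (Lemma~\ref{comp}), and the topology of $\G$ limits the sign
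changes of the latter difference. This kind of argument is reminiscent of
Chiti's proof of reverse H\"older inequalities \cite{chiti}. The rearrangements
on graphs and the idea of folding a soliton come from \cite{ast1,ast2}.

\section{General properties of minimizers}
Let $\phi_\mu$ be the even soliton of mass $\mu$ on $\R$ and
$\lambda_\mu=C_p\mu^{2\beta}$ its multiplier, so that
$\EE_\R'(\mu)=-\lambda_\mu/2$. We use the following results of \cite{ast2}.
\begin{itemize}
\item[(A1)] $\EE_\G(\mu)\le\EE_\R(\mu)$, and a ground state exists as soon as
some function of mass $\mu$ has energy at most $\EE_\R(\mu)$ (Corollary~3.4).
\item[(A2)] The multiplier of a ground state satisfies
$C^{-1}\mu^{2\beta}\le\lambda\le C\mu^{2\beta}$, with $C$ depending only on $p$
(Corollary~2.8).
\item[(A3)] If $\G$ has a terminal edge of length $\ell$ and $\mu^\beta\ell$
exceeds a constant depending only on $p$, a ground state exists
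(Proposition~4.1).
\item[(A4)] If $\G$ has no ground state of mass $\mu$, neither has $\G_\ell$ for
small $\ell$ (Theorem~4.3).
\end{itemize}
For $\lambda>0$ define the action and its level by
\[
J_\lambda(u)=E(u,\G)+\frac\lambda2\|u\|_{L^2}^2,\qquad
\JJ_\lambda(\G)=\inf_{u\ne0}\,\max_{\theta>0}J_\lambda(\theta u).
\]
The inner maximum is a constant times a positive power of
$(\|u'\|_{L^2}^2+\lambda\|u\|_{L^2}^2)/\|u\|_{L^p}^2$. An \emph{action ground
state} is a positive minimizer, normalized so that it solves \eqref{nls}. One
has $\JJ_\lambda(\G)\le\JJ_\lambda(\R)$, and an action ground state exists if the
inequality is strict (\cite[Theorems~1.3, 1.6 and Section~4]{ddgst}). Both
$\EE_\G(\mu)$ and $\JJ_\lambda(\G)$ depend continuously on $\mu$, $\lambda$ and
the (positive) lengths of the edges, as one sees by stretching functions
linearly on each edge. The next lemma is known \cite{dst}.

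\begin{lemma}\label{dual}
For all $\lambda,\mu>0$ we have $\EE_\G(\mu)\le\JJ_\lambda(\G)-\lambda\mu/2$. If
$u$ is a ground state of mass $\mu$ with multiplier $\lambda$, then equality holds
and $u$ is an action ground state.
\end{lemma}
\begin{proof}
Every ray $\{\theta u\}$ contains a function of mass $\mu$, which gives the
inequality. A ground state solves \eqref{nls}, so
$\EE_\G(\mu)+\lambda\mu/2=J_\lambda(u)=\max_\theta J_\lambda(\theta u)\ge\JJ_\lambda(\G)$.
\end{proof}

In particular, by (A1),
\begin{equation}\label{crit}
\JJ_{\lambda_\mu}(\G)<\JJ_{\lambda_\mu}(\R)\quad\Longrightarrow\quad
\G\text{ has a ground state of mass }\mu.
\end{equation}
By scaling, the problem with frequency $\lambda$ on $\G$ is equivalent to the
problem with frequency $1$ on the dilated graph $\sqrt\lambda\,\G$. \emph{Unless
$\lambda$ is displayed, we take $\lambda=1$}, and write $J$, $\JJ$, and $\phi$ for
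the soliton. Set
\begin{gather*}
F(t)=\frac{t^2}2-\frac{t^p}p,\qquad f(t)=-F'(t)=t^{p-1}-t,\qquad
c=\phi(0)=(p/2)^{\frac1{p-2}},\\
v_H=\sqrt{2(F+H)^+},\qquad V=\sqrt{2F^+},\qquad T(u)=\int_\G|u'|^2dx.
\end{gather*}
The function $F$ increases on $(0,1)$, decreases on $(1,\infty)$ and vanishes at
$c$, while $f$ is strictly convex. Since $|\phi'|=V(\phi)$, the action of the
soliton is
\[
S:=\JJ(\R)=T(\phi)=2\int_0^cV\,dt .
\]
If $u$ is a solution, the \emph{Hamiltonian} $H_e=\frac12|u'|^2-F(u)$ is constant
on each edge $e$. It vanishes on the half-lines, where $u$ is a translate of
$\phi$. A portion of $e$ of length $L$ contributes $LH_e$ to $T(u)-J(u)$. Hence,
summing over the bounded edges, of lengths $\ell_e$,
\begin{equation}\label{TJ}
T(u)-J(u)=\sum_e\ell_eH_e .
\end{equation}
Let $u$ be an action ground state, and let $\G^\eps$ be obtained by multiplying
each $\ell_e$ by $1+\eps\xi_e$. If $u_\eps$ is the stretched function, then
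$\max_\theta J(\theta u_\eps)$ is smooth in $\eps$ and has the same derivative at
$0$ as $J(u_\eps)$. Therefore, for $\eps$ of either sign,
\begin{equation}\label{stretch}
\JJ(\G^\eps)\le\JJ(\G)-\eps\sum_e\xi_e\ell_eH_e+O(\eps^2).
\end{equation}

\begin{lemma}\label{compact}
Assume that $\G$ has at least two half-lines and is not the real line. Let
$\G^n$ be obtained by multiplying its bounded edges by factors that tend to $1$.
\begin{itemize}
\item[(i)] Every action ground state on $\G$ exceeds $1$ somewhere on the
compact core (the graph without its open half-lines).
\item[(ii)] Action ground states on $\G^n$, transplanted to $\G$, converge in
$H^1$ along a subsequence to an action ground state on $\G$.
\item[(iii)] If $\G^n$ has a ground state of mass $\mu_n\to\mu>0$, then $\G$ has a
ground state of mass $\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $\int_\G f(u)=0$, we have $\max u>1$. If $u\le1$ on the core, then $u$
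attains the value $c$ on a half-line, and $F(u)>0$ almost everywhere. As
$\frac12|u'|^2+F(u)\ge|u'|V(u)$, a path from the point at infinity of this
half-line to that of another one carries action at least $S$. The rest of $\G$
carries positive action, against $J(u)\le S$.

(ii) Solutions satisfy $J(u)=(\frac12-\frac1p)\|u\|_{H^1}^2$, so the sequence is
bounded. A weak limit $u$ is a solution on $\G$, and $u\neq0$ by (i). Hence
$J(u)\ge\JJ(\G)=\lim\JJ(\G^n)$, which forces equality and convergence of the
norms.

(iii) By (A2) we may assume that the multipliers have a positive limit. After
scaling, Lemma~\ref{dual} and (ii) give a strong limit, which has mass $\mu$ and
energy $\EE_\G(\mu)$.
\end{proof}

We now introduce the level set quantities. Let $u$ be an action ground state and
$M=\max u$. On each edge, either $u\equiv1$ or $u$ has finitely many critical
points, which are strict maxima above $1$ or strict minima below $1$. Call
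$t\in(0,M)$ \emph{regular} if $t\ne1$ and $t$ is neither a critical value nor the
value at a vertex. For such $t$ let
\[
N(t)=\#u^{-1}(t),\qquad \Phi(t)=\sum_{u(x)=t}|u'(x)|,\qquad
\rho(t)=\sum_{u(x)=t}\frac1{|u'(x)|},
\]
and let all three vanish for $t>M$. Statements about $N$ always refer to regular
levels. We have $\Phi\rho\ge N^2$, and \emph{if $N(t)=1$ then $\{u\ge t\}$ is a dead
end}. Integrating the equation gives
$\Phi(t)=\int_{\{u>t\}}f(u)\,dx=\int_t^\infty f\rho$. Thus the \emph{flux} $\Phi$
extends to an absolutely continuous function on $[0,\infty)$, with $\Phi(0)=0$
and $\Phi'=F'\rho$. By the coarea formula,
\begin{equation}\label{coarea}
T(u)=\int_0^\infty\Phi\,dt,\qquad
J(u)=\int_0^\infty\Big(\frac\Phi2+F\rho\Big)dt+F(1)\,|\{u=1\}|.
\end{equation}
The soliton has flux $2V$. To compare it with $u$ we set
\[
W=\Phi-2V,\qquad h=\frac{\Phi^2}8-F .
\]
Then $W$ and $h$ have the same sign on $(0,c]$, both are nonnegative on
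$[c,\infty)$, and
\begin{equation}\label{hprime}
T(u)-S=\int_0^\infty W\,dt,\qquad h(0)=0,\qquad h'=F'\Big(\frac{\Phi\rho}4-1\Big).
\end{equation}
So, \emph{where $N\ge2$, $h$ is nondecreasing below the level $1$ and nonincreasing
above it; where $N\le1$, it is strictly monotone in the opposite direction.}

\begin{definition}
A \emph{folding} of $\G$ is a continuous, piecewise linear map $r:\G\to[0,\infty)$
with $|r'|=1$ that takes all but finitely many values exactly twice.
\end{definition}
If $r$ is a folding, $\phi_\mu\circ r$ has the mass and the energy of $\phi_\mu$.
By (A1), a graph with a folding has ground states of every mass. Having a
folding is invariant under dilations.

\begin{lemma}\label{basic}
Let $u$ be an action ground state. Then $\{u>1\}$ is connected. If $N\ge2$ on
$(0,M)$, then $u=\phi\circ r$ for a folding $r$.
\end{lemma}
\begin{proof}
The form $J''(u)$ is nonnegative on a hyperplane. If $\Omega$ is a component of
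$\{u>1\}$ and $\psi=(u-1)\chi_\Omega$, the equation and the convexity of $f$ give
\[
J''(u)[\psi,\psi]=\int_\Omega\big(f(u)-f'(u)(u-1)\big)(u-1)\,dx<0 .
\]
Hence there is only one component.

If $N\ge2$, the symmetric rearrangement $\widehat u$ on $\R$ satisfies
$T(\widehat u)=\int_0^M4/\rho\le\int_0^M\Phi=T(u)$. Since $\JJ(\G)\le\JJ(\R)$,
equality holds and $\widehat u=\phi$. Thus $\Phi\rho=4$, so every regular level
$t$ has two preimages, both with slope $V(t)$. This is the claim.
\end{proof}

Our main tool involves the kernel
\begin{equation}\label{kernel}
k=\Big(\frac F{F'}\Big)'-\frac12=\frac12-\frac{FF''}{(F')^2}
=\frac{p-2}{2p}\cdot\frac{y\,(p-1-y)}{(y-1)^2},\qquad y=t^{p-2}.
\end{equation}
The $y$-derivative of the last fraction is $-(p-1+(p-3)y)/(y-1)^3$, which is
negative for $1<y\le p-1$. Since $c^{p-2}=p/2<p-1$, we obtain
\begin{equation}\label{kprop}
k>0\text{ on }(0,1),\qquad k'<0\text{ on }(1,c],\qquad
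k<k(c)=\tfrac12\text{ on }(c,\infty).
\end{equation}
By a \emph{profile} we mean a pair $(\Phi,\rho)$ of functions on $(0,\infty)$ that
vanish for large $t$, with $\Phi$ bounded, $\rho\in L^1_{\rm loc}$ and
$\Phi'=F'\rho$. An example is $(2v_H,2/v_H)$, with $\rho=0$ where $v_H=0$.

\begin{lemma}[Comparison]\label{comp}
Let $(\Phi,\rho)$ and $(\widetilde\Phi,\widetilde\rho)$ be profiles with
$\Phi(b)=\widetilde\Phi(b)$. If $b\le1$ and $I=(0,b)$, or if $b\ge1$ and
$I=(b,\infty)$, then
\[
\int_I\Big(\frac\Phi2+F\rho\Big)dt-\int_I\Big(\frac{\widetilde\Phi}2+F\widetilde\rho\Big)dt
=-\int_Ik\,(\Phi-\widetilde\Phi)\,dt .
\]
In particular, if an action ground state has $N\ge2$ on $(0,b)$ and $W(b)=0$, with
$1\le b\le c$, then
\begin{equation}\label{kW}
\int_b^\infty kW\,dt\ge S-J(u)\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Write $F\rho=(F/F')\Phi'$ and integrate by parts. The boundary term
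$(F/F')(\Phi-\widetilde\Phi)$ vanishes at $0$, at $\infty$ and at $b$. If $b=1$ the
last integral is understood as improper, and one uses
$(\Phi-\widetilde\Phi)(t)=\int_1^tF'(\rho-\widetilde\rho)=o(t-1)$. For \eqref{kW},
take $\widetilde\Phi=2V$, and note that $\Phi/2+F\rho\ge\sqrt{2F\Phi\rho}\ge2V$ on
$(0,b)$.
\end{proof}

\section{Threshold phenomena: the length of a terminal edge}
By \eqref{stretch}, if the action level has a local minimum with respect to the
length of an edge, the Hamiltonian of a minimizer vanishes on that edge. We will
show that, for the new edge of $\G_\ell$, this happens only for a folded soliton.
The first step is an estimate that uses the precise form of the nonlinearity.

\begin{lemma}\label{high}
No action ground state has $M>c$ and $N\ge2$ on $(0,c)$.
\end{lemma}
\begin{proof}
Suppose $u$ does, and let $s=\Phi(c)>0$. We show that $J(u)>S$.

\medskip\noindent\emph{(i) Levels below $c$.} Let $H=h(c)=s^2/8$. By
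\eqref{hprime}, $h\le h(1)$ on $(0,1)$, and $h\ge H$ on $[1,c]$. The function
$v\mapsto v+V^2/v$ increases for $v\ge V$. On $(0,1)$ apply Lemma~\ref{comp} with
$\widetilde\Phi=2v_{h(1)}\ge\Phi$, and then use $v_{h(1)}\ge v_H$. On $(1,c)$ use
$\rho\ge4/\Phi$ and $\Phi\ge2v_H$. This gives
\[
\int_0^c\Big(\frac\Phi2+F\rho\Big)dt\ge S+\Lambda(s),\qquad
\Lambda(s):=\int_0^c\Big(v_H+\frac{V^2}{v_H}-2V\Big)dt,
\]
where $v_H=\sqrt{V^2+s^2/4}$. We have $\Lambda(0+)=0$. Put $X=(p-2)c^2/s^2$. Since
$V(cz)^2=c^2z^2(1-z^{p-2})\le(p-2)c^2z^2\log\frac1z$,
\[
\Lambda'(s)=\frac12\int_0^c\Big(1+\frac{4V^2}{s^2}\Big)^{-\frac32}dt
\ge\frac c2\int_0^1\Big(1+4Xz^2\log\frac1z\Big)^{-\frac32}dz .
\]
On $(0,\frac23)$ we use $z^2\log\frac1z\le\frac2ez^{3/2}\le\frac34z^{3/2}$, and on
$(\frac23,1)$ we use $z^2\log\frac1z\le1-z$. Bernoulli's inequality gives
$(1+x)^{3/2}\le(1+\frac9{10}x)^{5/3}$ and $(1+x)^{3/2}\le(1+\frac34x)^2$. Hence the
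last integral is at least
\begin{multline*}
\int_0^{2/3}\Big(1+\frac{27}{10}Xz^{\frac32}\Big)^{-\frac53}dz
+\int_0^{1/3}\frac{dz}{(1+3Xz)^2}\\
=\Big(\big(\tfrac32\big)^{\frac32}+\frac{27}{10}X\Big)^{-\frac23}+\frac1{3(X+1)} .
\end{multline*}
Now $(3/2)^{3/2}<2$, and $Z^{2/3}\le3+\frac29Z$ (the tangent at $Z=27$). So the first
term exceeds $\frac5{3(X+6)}$, and we obtain
\begin{equation}\label{cost}
\Lambda'(s)>\frac c{X+6}.
\end{equation}

\noindent\emph{(ii) Levels above $c$.} For $t\ge c$ we use the variable
$y=\sqrt{-2F(t)}$, so that $dt=y\,dy/f$. Since $\Phi\rho\ge1$, the function
$\Phi^2-2F$ is nonincreasing on $(c,M)$, whence $\Phi^2\le s^2-y^2$. Let
\[
f_0=f(c)=\frac{(p-2)c}2,\qquad f_1=f'(c)=\frac{(p-2)(p+1)}2>\frac32(p-2).
\]
As $d(f^2)/d(y^2)=f'$ is increasing, $f_0^2+f_1y^2\le f^2\le f_0^2+f'y^2$.
Consequently $k=\frac12(1-y^2f'/f^2)\le f_0^2/(2f^2)$. Integrating by parts as in
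Lemma~\ref{comp}, with $F(c)=\Phi(M)=0$, we find
\[
-\int_c^M\Big(\frac\Phi2+F\rho\Big)dt=\int_c^Mk\Phi\,dt\le
\Gamma(s):=\frac{f_0^2}2\int_0^s\frac{y\sqrt{s^2-y^2}}{(f_0^2+f_1y^2)^{3/2}}\,dy .
\]
Differentiating and substituting $z=\sqrt{s^2-y^2}$,
\[
\Gamma'(s)=\frac{f_0^2s}2\int_0^s\frac{dz}{(f_0^2+f_1s^2-f_1z^2)^{3/2}}
=\frac{f_0s^2}{2(f_0^2+f_1s^2)}\le\frac c{X+6}.
\]
Since $\Gamma(0)=0$, \eqref{cost} gives $\Lambda>\Gamma$ on $(0,\infty)$. By
\eqref{coarea}, $J(u)\ge S+\Lambda(s)-\Gamma(s)>S$, which is impossible.
\end{proof}

\begin{proposition}\label{zeroH}
Assume that $P$ lies in no dead end of $\G$, and let $\ell>0$. If the Hamiltonian
of an action ground state $u$ on $\G_\ell$ vanishes on the new edge, then
$u=\phi\circ r$, where $r$ is a folding that equals the distance from the tip on
that edge.
\end{proposition}
\begin{proof}
On the new edge $u=\phi(x)$, where $x$ is the distance from the tip. Let
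$M'=\max_\G u$. For $t<u(P)$ we have $N(t)\ge2$, since otherwise
$\{u\ge t\}\cap\G$ would be a dead end containing $P$. For
$u(P)<t<\min\{M',c\}$ we also have $N(t)\ge2$, as $t$ is attained both on the new
edge and on $\G$. By Lemma~\ref{high}, $M'\le c$.

Suppose $M'<c$. Then $\Phi=V$ on $[M',\infty)$, so $h(M')<0$. By \eqref{hprime} we
must have $M'>1$, and there is $b\in[1,M')$ with $W(b)=0$ and $W<0$ on $(b,c)$.
Since $W=0$ beyond $c$, this contradicts \eqref{kW}. Hence $M'=c=M$, and
Lemma~\ref{basic} applies.
\end{proof}

\begin{theorem}\label{thmlength}
Let $\G$ be any noncompact graph, let $P\in\G$ lie in no dead end, and let
$\mu>0$. Then
\[
\mathcal N=\{\ell\ge0:\ \G_\ell\text{ has no ground state of mass }\mu\}
\]
is a bounded, possibly empty interval, open in $[0,\infty)$. In particular, if
$\G$ has no ground state of mass $\mu$, there is $\ell^*\in(0,\infty)$ such that
$\G_\ell$ has one if and only if $\ell\ge\ell^*$.
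\end{theorem}
\begin{proof}
The assumption on $P$ implies that $\G$ has at least two half-lines. The set
$\mathcal N$ is bounded by (A3), and open by (A4) and Lemma~\ref{compact}.

Suppose that $\ell_0<\ell_1<\ell_2$, with $\ell_0,\ell_2\in\mathcal N$ and
$\ell_1\notin\mathcal N$. By openness we may assume $\ell_0>0$. By (A1), the
continuous function $\ell\mapsto\EE_{\G_\ell}(\mu)$ is at most $\EE_\R(\mu)$, with
equality on $\mathcal N$. So its minimum over $[\ell_0,\ell_2]$ is attained at an
interior point $\bar\ell\notin\mathcal N$ (take $\bar\ell=\ell_1$ if it is
constant). Let $u$ be a ground state on $\G_{\bar\ell}$, with multiplier $\lambda$.
By Lemma~\ref{dual}, for $\ell\in[\ell_0,\ell_2]$,
\[
\JJ_\lambda(\G_\ell)\ge\EE_{\G_\ell}(\mu)+\frac{\lambda\mu}2
\ge\EE_{\G_{\bar\ell}}(\mu)+\frac{\lambda\mu}2=\JJ_\lambda(\G_{\bar\ell}).
\]
After scaling, \eqref{stretch} shows that the Hamiltonian of $u$ vanishes on the
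new edge. So $\G_{\bar\ell}$ has a folding $r$ as in Proposition~\ref{zeroH}.

Let $\delta=(\ell_2-\bar\ell)/2$. On $\G_{\ell_2}$ consider the continuous function
equal to $r+\delta$ on $\G$ and to $|x-\delta|$ on the new edge. The first piece
covers $(\delta,\bar\ell+\delta)$ once and $(\bar\ell+\delta,\infty)$ twice. The
second covers $(0,\delta)$ twice and $(\delta,\bar\ell+\delta)$ once. This function
is therefore a folding, which contradicts $\ell_2\in\mathcal N$.
\end{proof}

\section{Threshold phenomena: the mass}
By \eqref{TJ} and \eqref{stretch}, a dilation of $\G$ lowers the action level if a
minimizer satisfies $T(u)>J(u)$. The goal of this section is to prove this
inequality when $J(u)=S$ and the dead ends are simple.

We need some facts about $u''+f(u)=0$. Fix $d\ge1$. For $s>0$, follow the solution
with $u(0)=d$, $u'(0)=s$ up to its first maximum. Denote the length of this arc
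by $L(s)$, its Dirichlet integral by $A(s)$ and its action by $j(s)$. With
$H=s^2/2-F(d)$ we have
\begin{equation}\label{arc}
A(s)=\int_d^\infty v_H\,dt,\qquad A'(s)=sL(s),\qquad j(s)=A(s)-HL(s).
\end{equation}
Let $\omega=\sqrt{f'(1)}=\sqrt{p-2}$.

\begin{lemma}\label{arcs}
\begin{itemize}
\item[(i)] $A$ is convex.
\item[(ii)] $L<\pi/(2\omega)$, and $L$ is decreasing if $d=1$. A solution with a
minimum in $(0,1)$ needs a length greater than $\pi/(2\omega)$ to go from its
minimum to $1$.
\item[(iii)] $L(s)\ge\min\{L(s_1),L(s_2)\}$ whenever $s$ lies between $s_1$ and
$s_2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $Y(t)=\int_d^tf$. The function $f(t)=t(t^{p-2}-1)$ is log-concave on
$(1,\infty)$, so $f'(t)Y(t)\le f(t)\int_d^tf'\le f(t)^2$, and $Y/f$ is
nondecreasing. The substitution $Y(t)=s^2\theta/2$ gives
\[
sL(s)=\int_0^1\frac{Y(t)}{f(t)}\,\frac{d\theta}{\theta\sqrt{1-\theta}},
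\]
which is thus nondecreasing in $s$.

(ii) The length between the level $1$ and a turning point $1+\alpha$, where
$\alpha>-1$, is
\[
\int_0^1\Big(2\int_\theta^1\frac{f(1+\alpha z)}\alpha\,dz\Big)^{-\frac12}d\theta .
\]
It is strictly decreasing in $\alpha$ by convexity of $f$, and tends to
$\pi/(2\omega)$ as $\alpha\to0$.

(iii) The argument is classical, cf.\ \cite{laetsch}. By (ii) we may assume $d>1$,
so that $L(0+)=0$. If (iii) failed, $L$ would take some value three times. The
three arcs would be ordered, $u_1<u_2<u_3$, since their slopes are ordered at
every level. Then $\psi_i=u_{i+1}-u_i>0$ would solve $\psi_i''+q_i\psi_i=0$ and
$\psi_i(0)=\psi_i'(L)=0$, with $q_1<q_2$ by strict convexity of $f$. This
contradicts the identity $\int(q_2-q_1)\psi_1\psi_2=0$.
\end{proof}

Assume now that $\G$ has at least two half-lines, only simple dead ends, and no
folding. Let $u$ be an action ground state. By Lemma~\ref{basic} we can define
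\[
a=\inf\{t:\ N(t)=1\}>0,\qquad \D=\overline{\{u>a\}} .
\]
Then $N\ge2$ on $(0,a)$, and $N=1$ just above $a$. So $\D$ is a segment, a lollipop
or a Y, joined to the rest of $\G$ only at its root, where $u=a$. We orient $\D$
away from the root. Let $H_0$ be the Hamiltonian on the stem, and $d$ the value
of $u$ at its far end. Since $\Phi(a)=v_{H_0}(a)$, \eqref{hprime} shows that
\begin{equation}\label{H0}
H_0\ge3F(a)>0\qquad\text{if }a\le1 .
\end{equation}

\begin{lemma}\label{shape}
After replacing $u$ by an equimeasurable action ground state, with the same $a$,
$\D$ and $T(u)$, the function $u$ increases along the stem. If $\D$ is not a
segment, the rest of $\D$ consists of two arcs $I_1,I_2$ (the arms, or the halves
of the loop) with lengths $L_1\ge L_2$ and Hamiltonians $H_1\ge H_2$. Moreover
$u'=0$ at their far ends, $u$ increases along $I_1$, and one of the following
holds:
\begin{itemize}
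\item[(U)] $u$ increases along $I_2$, and either $d>1$ or $u$ is the same on both
arcs;
\item[(D)] $u$ is nonincreasing along $I_2$, and $d\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
An $H^1$ function on $\D$ that is equimeasurable with $u|_\D$ and equals $a$ at the
root cannot have a smaller Dirichlet integral. If the integral is the same, it
yields another action ground state.

For a segment we use the increasing rearrangement. For a lollipop we use the
rearrangement $u^\sharp$ that is a nondecreasing function of the distance from
the root. It takes the level $t$ at $n(t)$ points with equal slopes, where
$n(t)=2$ if $|\{u>t\}|$ is less than the length of the loop, and $n(t)=1$
otherwise. Every dead end inside $\D$ contains the loop, so $n\le N$. Hence the
Dirichlet integral of $u^\sharp$ is $\int_a^Mn^2/\rho\le\int_a^M\Phi$, and we
obtain (U).

Let $\D$ be a Y. \emph{We may assume that $M$ is attained at a tip.} Indeed, if
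$\{u\ge t\}$ is the final part of one arm for some regular $t$, we rearrange $u$
increasingly there. Otherwise we glue the tips, form $u^\sharp$ on the resulting
lollipop, and cut the loop open again. Once more $n\le N$, so we get an action
ground state. Its derivative vanishes at the tips, which must therefore
correspond to the midpoint of the loop.

Let $I_1$ be an arm with $M$ at its tip. Inside the three edges, $u$ has no critical
point below the level $1$. Indeed, such a point splits $\G$ into two parts. On one
of them $u\le1$, by Lemma~\ref{basic}, and yet $f(u)$ has integral zero on it, which
is impossible. So on each edge $u$ is monotone, or first increasing and then
decreasing. In particular $u$ increases along $I_1$. There are three cases.

(a) $d\le1$. Then $u\le1$ off $I_1$, so $u$ is convex on the stem and on $I_2$. It is
thus increasing on the former and nonincreasing on the latter. The Kirchhoff
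condition gives $H_1\ge H_2$.

(b) $d>1$ and $u$ increases along $I_2$. By the Kirchhoff condition $u'>0$ at the
end of the stem, so $u$ increases on the stem. Comparing the values at the tips
gives $H_1\ge H_2$.

(c) $d>1$ and the tip of $I_2$ is a local minimum. Its value lies in $(a,1)$, so
$H_2<0<H_0$ by \eqref{H0}. A negative slope at the end of the stem would give
$H_2>H_0$ by the Kirchhoff condition, so again $u$ increases on the stem. By
Lemma~\ref{arcs}(ii), the final part of $I_2$ where $u<1$ is longer than $I_1$.

It remains to prove that $L_2\le L_1$, which also excludes (c). Suppose that
$\xi=L_2-L_1>0$, and identify $I_2$ with $[0,L_2]$. For $x\in[0,\xi]$, remove
$[x,x+L_1]$ from $I_2$, and rearrange what is left of $u|_\D$ increasingly along the
path formed by the stem and $I_2$. Let $g(x)$ be the resulting value at the branch
point. Since $u$ covers $[a,M]$ along the stem and $I_1$, this rearrangement is in
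$H^1$ and does not increase the Dirichlet integral, and $g$ is continuous. Also
$g(0)\le d=u(0)$, with equality in case (b). In cases (a) and (c) we have
$u(\xi)\le d$, so $u\ge u(\xi)$ on $I_1\cup[0,\xi]$. This set has length $L_2$, hence
$g(\xi)\ge u(\xi)$.

In all cases, then, $g(x)=u(x)$ for some $x$. Placing the removed piece on $I_1$
gives an admissible competitor. If $u$ is not constant on $I_2$, an interval of
levels was covered at least twice before the rearrangement, so the Dirichlet
integral has strictly decreased. If $u\equiv1$ on $I_2$, the competitor is a
solution that is constant on a part of $I_2$ but not on all of it. Both are
impossible.
\end{proof}

\begin{proposition}\label{key}
Assume that $\G$ has at least two half-lines, only simple dead ends, and no
folding. If $u$ is an action ground state with $J(u)=S$, then $T(u)>S$.
\end{proposition}
\begin{proof}
Take $u$ as in Lemma~\ref{shape}, and let $s_1\ge s_2\ge0$ be the values of $|u'|$
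at the beginning of $I_1$ and $I_2$. We include the segment in case (U), with
$d=M$ and $L_1=L_2=0$.

\medskip\noindent\emph{(i) Case (U), with $h\ge0$ on $(0,d]$.} Then
$\int_0^dW>0$, because $h$ is not constant on $(a,d)$. Moreover
$\int_d^\infty W\ge0$. This is obvious if $d\ge c$. If $d\le1$, it holds because
$\Phi=2v_{H_1}$ above $d$, with $H_1=h(d)\ge0$. If $1<d<c$, then $s_1+s_2\ge2V(d)$,
and since $A$ is convex and increasing,
\begin{equation}\label{jensen}
\int_d^\infty W\,dt=A(s_1)+A(s_2)-2A(V(d))\ge0 .
\end{equation}
Hence $T(u)>S$ by \eqref{hprime}.

\medskip\noindent\emph{(ii) Case (U), with $a\ge1$, when (i) does not apply.} Let
$M_2=\max_{I_2}u$. By \eqref{hprime}, $h$ is nonnegative on $(0,1]$, nonincreasing
on $[1,a]$ and on $[d,M_2]$, and increasing on $[a,d]$ and on $[M_2,\infty)$. So the
set $\{W<0\}=\{h<0\}$ is an interval $(b_1,b_2)$ with $1\le b_1<a<b_2\le c$, possibly
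followed by a second interval $(b_3,b_4)$ with $d\le b_3<M_2$ and $b_4\le c$.

If the second interval is present, both arcs cross the level $b_3$, with slopes
adding up to $2V(b_3)$. Then \eqref{jensen}, written at the level $b_3$, gives
$\int_{b_3}^\infty W\ge0$. By \eqref{kW} and \eqref{kprop},
\[
0\le\int_{b_1}^\infty kW<k(b_2)\int_{b_1}^{b_3}W+k(b_4)\int_{b_3}^\infty W
\le k(b_2)\int_{b_1}^\infty W .
\]
If it is absent, the same holds with $b_3=\infty$ and without the term containing
$b_4$. Since $W\ge0$ on $(0,b_1)$, we conclude that $T(u)>S$.

\medskip\noindent\emph{(iii) Reduction of the remaining cases.} From now on $a<1$,
so $h\ge0$ on $(0,a]$ and \eqref{H0} holds. We use the following observation. Let
$\mathcal B$ be the complement in $\G$ of the part of $\D$ beyond a point where
$u=b<1$. Suppose that $u\le b$ on $\mathcal B$, and that the flux of $u|_{\mathcal B}$
is at least $2V$ on $(0,b)$ and tends to $2V(b)$ at $b$. Then, by Lemma~\ref{comp}
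and \eqref{kprop},
\begin{equation}\label{bottom}
J(u|_{\mathcal B})\le2\int_0^bV\,dt\le T(u|_{\mathcal B}).
\end{equation}

Consider first case (D) with $H_0\ge3F(d)$. Then $W\ge0$ on $(0,d]$, and
$H_1\ge H_0$ because $s_1=v_{H_0}(d)+s_2$. If $H_1\ge3F(1)$, then $W\ge0$ everywhere
and $W\not\equiv0$, so $T(u)>S$. Otherwise $H_1=3F(b)$ for some $b\in[d,1)$. Applying
\eqref{bottom} at the point of $I_1$ where $u=b$, and recalling that $H_1>0$, we get
$T(u)>J(u)=S$.

In all the other cases there is a level $b$ with
\begin{equation}\label{defb}
a\le b<\min\{d,1\},\qquad H_0=3F(b).
\end{equation}
In case (U) this follows from the failure of (i), since $4h=H_0-3F$ on $[a,d]$. We
apply \eqref{bottom} at the point of the stem where $u=b$. If $L_0>0$ is the length
of the stem beyond that point, then
\[
T(u)-J(u)\ge L_0H_0+L_1H_1+L_2H_2 .
\]
This is positive for a segment. It is also positive if $H_1+H_2\ge0$, because
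$L_1\ge L_2$ and $H_1\ge H_2$. We complete the proof by showing that
\begin{equation}\label{neg}
H_1+H_2<0
\end{equation}
implies $J(u)<S$, against the hypothesis. We will use that, by \eqref{defb}, the
action of the stem per unit level satisfies
\begin{equation}\label{stem}
\frac{v_{H_0}}2+\frac F{v_{H_0}}\le\frac54V\qquad\text{wherever }F\ge F(b),
\end{equation}
since $V\le v_{H_0}\le2V$ there.

\medskip\noindent\emph{(iv) Case (D), under \eqref{neg}.} Here
$0<H_0\le H_1<-H_2\le F(d)$. Multiply the equation by $d-u$ on $I_2$. As $F'$ is
concave and $F'(d)\ge0$,
\[
\int_{I_2}|u'|^2=\int_{I_2}F'(u)(d-u)\le2\int_{I_2}\big(F(d)-F(u)\big).
\]
So the action of $I_2$ is at most $L_2F(d)\le L_1F(d)$, and that of $I_1\cup I_2$ is
at most
\[
\int_{I_1}\Big(\frac12|u'|^2+F(u)+F(d)\Big)dx .
\]
On the levels in $(d,1)$ we have $F\ge F(d)$ and $V\le v_{H_1}\le2V$. These levels
contribute at most $\int_d^1(v_{H_1}/2+V^2/v_{H_1})\le\frac32\int_d^1V$. For the
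levels above $1$ we use \eqref{arc} for arcs that start at the level $1$, with
$\sigma=V(1)<s=v_{H_1}(1)$. Since $L$ is decreasing and $0<H_1<F(1)$, they contribute
at most
\[
A(s)+(F(1)-H_1)L(s)\le A(\sigma)+F(1)L(\sigma)\le2A(\sigma)=2\int_1^cV .
\]
Here we used $A(s)-A(\sigma)\le H_1L(\sigma)$ and
$A(\sigma)\ge\frac12\sigma^2L(\sigma)$. Adding \eqref{bottom} and \eqref{stem} gives
$J(u)<S$.

\medskip\noindent\emph{(v) Case (U) with $d<1$, under \eqref{neg}.} Now
$H_1=H_2=h(d)<0$. We have $\Phi=2v_{H_1}$ above $d$, and $\Phi\ge2v_{H_1}$ below $d$,
because $h\ge h(d)$ there. By Lemma~\ref{comp}, $J(u)$ is at most the action over one
period of the positive periodic solution with Hamiltonian $H_1$. The period
$\Pi(H)$ of these solutions is strictly increasing in $H\in(-F(1),0)$, for every
$p>2$ (\cite{yagasaki}, see also \cite{bdl}). Since $\Pi(H)=\frac d{dH}\int_0^\infty2v_H$,
\[
J(u)\le\int_0^\infty2v_{H_1}dt-H_1\Pi(H_1)
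=S-\int_{H_1}^0\big(\Pi(H)-\Pi(H_1)\big)dH<S .
\]

\noindent\emph{(vi) Case (U) with $d\ge1$, under \eqref{neg}.} Let $\sigma=V(d)$ and
$s=s_1+s_2$. Condition \eqref{neg} means that $d<c$ and $s_1^2+s_2^2<2\sigma^2$. Hence
$s_2<\sigma$ and $s<2\sigma$. By the Kirchhoff condition and \eqref{defb},
$s^2=\sigma^2+3V(b)^2$. Therefore
\[
s>\sigma,\qquad \delta^2:=\sigma^2-V(b)^2=\frac{4\sigma^2-s^2}3>0 .
\]
In particular $F\ge F(b)$ on $[b,d]$, and \eqref{bottom}, \eqref{stem} give
\begin{equation}\label{balance}
J(u)-S\le R-\frac34\int_b^dV\,dt,\qquad R:=j(s_1)+j(s_2)-2A(\sigma).
\end{equation}
On $(0,1)$ we have $F''\ge-\omega^2$, so $V(t)^2\ge V(1)^2-\omega^2(1-t)^2$. As
$V(1)\ge\sigma>\delta$, this yields $\omega(1-b)\ge\delta$ and
\begin{equation}\label{gain}
\frac34\int_b^dV\,dt>\frac34\int_0^{\delta/\omega}\sqrt{\delta^2-\omega^2z^2}\,dz
=\frac{3\pi\delta^2}{16\omega}.
\end{equation}

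We now estimate $R$. By convexity $A(\sigma)\ge A(s_1)+s_1L_1(\sigma-s_1)$, whence
\[
j(s_1)\le A(\sigma)+\frac{L_1}2(s_1-\sigma)^2\le A(\sigma)+\frac\pi{4\omega}(s_1-\sigma)^2 .
\]
Let $s_3=\min\{s_1,\sigma\}$ and $H_3=(s_3^2-\sigma^2)/2\le0$. By
Lemma~\ref{arcs}(iii), $L\ge L_2$ on $[s_2,s_1]$, so \eqref{arc} gives
\[
j(s_3)-j(s_2)\ge L_2(H_3-H_2)-H_3L(s_3)+H_2L_2=H_3\big(L_2-L(s_3)\big)\ge0 .
\]
If $s_1\ge\sigma$, then $j(s_2)\le j(\sigma)=A(\sigma)$. Moreover
$2(s_1-\sigma)\le s_1-s_2$ and $(s_1-s_2)^2<4\sigma^2-s^2=3\delta^2$, so
$R\le3\pi\delta^2/(16\omega)$. If $s_1<\sigma$, then $j(s_2)\le j(s_1)$ and
\[
4(\sigma-s_1)^2\le(2\sigma-s)^2=3\delta^2\,\frac{2\sigma-s}{2\sigma+s}\le\delta^2,
\]
so $R\le\pi\delta^2/(8\omega)$. In both cases \eqref{balance} and \eqref{gain} give
$J(u)<S$.
\end{proof}

The next lemma turns this local information into a global statement. Its second
part is needed in Section~\ref{secno}.

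\begin{lemma}\label{cross}
Assume that $\G$ has at least two half-lines and is not the real line. Let
$I\subset(0,\infty)$ be an interval, and suppose that $\tau_0\G$ has an action ground
state for some $\tau_0\in I$.
\begin{itemize}
\item[(i)] If, for all $\tau\in I$, every action ground state on $\tau\G$ with $J=S$ has
$T>S$, then $\JJ(\tau\G)<S$ for all $\tau\in I$ with $\tau>\tau_0$.
\item[(ii)] If they all have $T<S$, then $\JJ(\tau\G)<S$ for all $\tau\in I$ with
$\tau<\tau_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (i), the proof of (ii) being symmetric. Let $\gamma(\tau)=\JJ(\tau\G)$. If $u$
is an action ground state on $\tau\G$, then \eqref{TJ} and \eqref{stretch} give
\begin{equation}\label{dini}
\gamma\big((1+\eps)\tau\big)\le\gamma(\tau)-\eps\big(T(u)-J(u)\big)+O(\eps^2).
\end{equation}
So $\gamma<S$ just to the right of $\tau_0$: by continuity if $\gamma(\tau_0)<S$, and by
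\eqref{dini} otherwise. Suppose $\tau_1\in I$ is the first point after $\tau_0$ where
$\gamma=S$. Action ground states exist on $(\tau_0,\tau_1)$. By
Lemma~\ref{compact}(ii) and the hypothesis, they satisfy $T>J$ for $\tau$ near
$\tau_1$. By \eqref{dini}, the continuous function $\gamma$ has negative upper right
derivative on a left neighbourhood of $\tau_1$. It is therefore decreasing there,
against $\gamma(\tau_1)=S$.
\end{proof}

\begin{theorem}\label{thmmass}
Let $\G$ be a noncompact graph whose dead ends are all simple. Then there is
$\mu^*\in[0,\infty]$ such that $\G$ has a ground state of mass $\mu>0$ if and only if
$\mu\ge\mu^*$. If $\G$ has a terminal edge, then $\mu^*<\infty$.
\end{theorem}
\begin{proof}
If $\G$ has one half-line, it is a half-line, a tadpole or a $2$-fork, and it has
ground states of every mass by \cite[Sections~2 and~3]{ast2}. The same is true if
$\G$ has a folding. In the other cases Proposition~\ref{key} applies to every
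dilation of $\G$. In view of Lemma~\ref{compact}(iii) and (A3), it suffices to show
that, if there is a ground state of mass $\mu$, there is one of every mass
$\mu'>\mu$.

Let $\lambda$ be the multiplier of the given ground state. By Lemmas~\ref{dual}
and~\ref{cross}, $\JJ_{\lambda'}(\G)<\JJ_{\lambda'}(\R)$ for every $\lambda'>\lambda$. If
$\lambda_{\mu'}>\lambda$, we conclude by \eqref{crit}. If $\lambda_{\mu'}\le\lambda$, then
$\EE_\R'>-\lambda/2$ on $(\mu,\mu')$, and Lemma~\ref{dual} gives
\[
\EE_\G(\mu')\le\JJ_\lambda(\G)-\frac{\lambda\mu'}2
=\EE_\G(\mu)-\frac\lambda2(\mu'-\mu)<\EE_\R(\mu').
\]
Then (A1) applies.
\end{proof}

\begin{corollary}
Let $\G$ satisfy {\rm(H)} and have no ground state of any mass, and let $P\in\G$ be
arbitrary. There is a nonincreasing function $\ell^*:(0,\infty)\to(0,\infty)$ such that
$\G_\ell$ has a ground state of mass $\mu$ if and only if $\ell\ge\ell^*(\mu)$.
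\end{corollary}
\begin{proof}
Apply Theorem~\ref{thmlength} to $\G$, which has no dead ends, and
Theorem~\ref{thmmass} to each $\G_\ell$, whose dead ends are segments.
\end{proof}

By \cite[Theorem~2.5]{ast1}, the corollary covers all graphs that satisfy (H), except
the real line and the line with a tower of circles. For a star of half-lines with
centre $P$, scaling gives $\ell^*(\mu)=C^*\mu^{-\beta}$, which is
\cite[Theorem~4.4]{ast2}.

\section{Graphs with no sharp threshold}\label{secno}
Our counterexamples are small compact perturbations of the line. Let $\K$ be a
compact connected graph of total length $m>0$, with a marked vertex $o$, and let
$\G_\K$ be obtained by attaching $\K$ to $\R$ at $o$. Let $w$ be the \emph{torsion
function} of $\K$: it solves $-w''=1$, with $w(o)=0$ and Kirchhoff conditions at the
other vertices (see \cite{mp} for torsion on graphs). Note that
$\int|w'|^2=\int w$ and $2\int w|w'|^2=\int w^2$. We compare $w$ with the torsion
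function $z(x)=x(m-x)/2$ of a loop of length $m$, by setting
\[
Q_1(\K)=\int_\K w-\int_0^mz=\int_\K w-\frac{m^3}{12},\qquad
Q_2(\K)=\int_\K w^2-\int_0^mz^2 .
\]

\begin{lemma}\label{small}
\begin{itemize}
\item[(i)] If $Q_1(\K)>0$, then $\JJ(\tau\G_\K)<S$ for small $\tau$.
\item[(ii)] Let $\K_n$ be obtained by multiplying the edges of $\K$ by factors that
tend to $1$. Let $\tau_n\to0$, and let $u_n$ be action ground states on
$\tau_n\G_{\K_n}$. Then $Q_1(\K)\ge0$. If moreover $J(u_n)=S$ and $Q_2(\K)<0$, then
$T(u_n)<S$ for large $n$.
\end{itemize}
Consequently, for small $\mu$, $\G_\K$ has a ground state if $Q_1(\K)>0$, and has none if
$Q_1(\K)<0$.
\end{lemma}
\begin{proof}
(i) Let $f_0=f(c)$ and $a=\phi(\tau m/2)$. Define $u=\phi(x+\tau m/2)$ on the
half-lines and $u(\tau x)=a+f_0\tau^2w(x)$ on $\tau\K$. The cap $\{\phi\ge a\}$ of the
soliton has the same form, with $w$ replaced by a function that tends to $z$ in $C^1$.
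Expanding $F$ at $a$,
\[
J(u)-S=-\tfrac12f_0^2\tau^3\big(Q_1+o(1)\big),\qquad J'(u)u=O(\tau^3).
\]
Hence $\max_\theta J(\theta u)=J(u)+O(\tau^6)<S$.

(ii) Let $a_n=u_n(o)$. Since $J(u_n)\le S$, we have $\int u_n^p\le\int\phi^p$. So $u_n$
decreases on both half-lines, as otherwise they alone would carry at least
$\int\phi^p$. The Kirchhoff condition gives
\[
\int_{\tau_n\K_n}f(u_n)=2V(a_n)=\int_{\{\phi\ge a_n\}}f(\phi).
\]
The oscillation of $u_n$ on $\tau_n\K_n$ tends to zero, so $\liminf a_n\ge1$ by
Lemma~\ref{compact}(i). As $V(a_n)\to0$, we get $a_n\to c$. It follows that $u_n\ge a_n$
on $\tau_n\K_n$, and that $u_n(\tau_nx)=a_n+f_0\tau_n^2w_n(x)$ there, with $w_n\to w$ in
$C^1$ on each edge. The cap $\{\phi\ge a_n\}$ has length $\tau_n(m+o(1))$, and on it
$\phi$ has the same form, with limit $z$. Since $W=0$ on $(0,a_n]$, the coarea formula
gives
\begin{gather*}
T(u_n)-S=\int_{a_n}^\infty W=f_0^2\tau_n^3\big(Q_1+o(1)\big),\\
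\int_{a_n}^\infty\big(k-k(a_n)\big)W=\tfrac12k'(c)f_0^3\tau_n^5\big(Q_2+o(1)\big).
\end{gather*}
By Lemma~\ref{comp},
\[
0\le S-J(u_n)=k(a_n)\big(T(u_n)-S\big)+\tfrac12k'(c)f_0^3\tau_n^5\big(Q_2+o(1)\big).
\]
Both claims follow, because $k(a_n)\to\frac12$ and $k'(c)<0$.

The last statement follows from \eqref{crit}, Lemma~\ref{dual} and (A2).
\end{proof}

\begin{theorem}\label{nomass}
Let $\D$ be any topological type of dead end that is not simple. Its edges can be
given lengths such that $\G_\D$, the line with $\D$ attached at its root, has ground
states of every small mass, but none of some larger mass.
\end{theorem}
If $\D$ contains a terminal edge, ground states then reappear for large mass, by (A3).

\begin{proof}
Let $n_1$ be the number of tips of $\D$ other than the root, $n_2$ the number of
independent cycles, and $\nu=n_1+2n_2$. The sum of $\deg-2$ over the vertices of degree
at least three is $\nu-1$. As $\D$ is not simple, $\nu\ge3$.

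Consider first a model, made of a stem of length $\eps$ followed by $n_1$ terminal
edges of length $1$ and $n_2$ loops of length $2$. Here $m=\nu+\eps$, and
\[
Q_1=\frac{m^3}4-\frac{\nu^3-\nu}3 .
\]
This is increasing in $\eps$, and negative at $\eps=0$ because $\nu>2$. So it vanishes at
some $\eps_0>0$. Let $\Phi_w$ and $\Phi_z$ be the fluxes of $w$ and $z$. Their squares
start from $m^2$ and are piecewise linear until they vanish. The slope of $\Phi_z^2$ is
$-8$, while that of $\Phi_w^2$ is first $-2$ and then $-2\nu^2<-8$. Hence
$\Phi_w-\Phi_z$ is positive near $0$, nonnegative up to some $t_0$, and nonpositive
afterwards. At $\eps=\eps_0$ its integral is $Q_1=0$, so that
\[
Q_2=2\int_0^\infty(t-t_0)(\Phi_w-\Phi_z)\,dt<0 .
\]

Now choose a spanning tree of $\D$. Give length $2$ to the edges outside it, $1$ to the
terminal edges, $\eps$ to the stem, and $\delta$ to the remaining edges. Since $|w'|$ is
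bounded by the total length, $Q_1$ and $Q_2$ converge to those of the model as
$\delta\to0$, locally uniformly in $\eps$. We can therefore fix $\delta$ and
$0<\eps_-<\eps_+$ such that the resulting dead ends $\D_\eps$ satisfy
\[
Q_1(\D_{\eps_-})<0<Q_1(\D_{\eps_+}),\qquad Q_2(\D_\eps)<0\quad\text{for }\eps\in[\eps_-,\eps_+].
\]
By Lemma~\ref{small} there is $\tau_1>0$ such that, for $\tau\le\tau_1$, the following
holds on $\tau\G_{\D_\eps}$. There is no action ground state if $\eps=\eps_-$; the action
level is below $S$ if $\eps=\eps_+$; and for all $\eps\in[\eps_-,\eps_+]$, every action
ground state with $J=S$ has $T<S$.

Take $0<\tau_0<\tau_1/C$, with $C\ge1$ as in (A2). Let $\eps$ be the infimum of the values
in $[\eps_-,\eps_+]$ for which $\JJ(\tau_0\G_{\D_\eps})<S$, and set $\G=\G_{\D_\eps}$. By
Lemma~\ref{compact}, $\tau_0\G$ has an action ground state. Hence $\eps>\eps_-$, and
$\JJ(\tau_0\G)=S$ by continuity.

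Lemma~\ref{cross}(ii) gives $\JJ(\tau\G)<S$ for $\tau<\tau_0$, so $\G$ has ground states of
all small masses by \eqref{crit}. The same lemma shows that $\tau\G$ has no action ground
state for $\tau\in(\tau_0,\tau_1]$, since otherwise $\JJ(\tau_0\G)<S$. If
$C\mu^{2\beta}=\tau_1^2$, the multiplier of a ground state of mass $\mu$ would satisfy
$\sqrt\lambda\in(\tau_0,\tau_1]$ by (A2). By Lemma~\ref{dual}, there is no such ground
state.
\end{proof}

Finally, the assumption on $P$ in Theorem~\ref{thmlength} is needed even for the
simplest dead end.

\begin{theorem}\label{nolength}
There are a star graph $\G$, an interior point $P$ of one of its terminal edges, a mass
$\mu$ and lengths $0<\ell_1<\ell_2$ such that $\G_{\ell_1}$ has a ground state of mass
$\mu$, while $\G$ and $\G_{\ell_2}$ have none.
\end{theorem}
\begin{proof}
Let $\G$ consist of two half-lines, one edge of length $1$, and $n$ edges of length
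$(q-1)/n$, where $q>1$, all issuing from $o$. Let $P$ lie on the unit edge, at distance
$x$ from $o$. The slope of the torsion function at a point equals the total length
beyond that point. Hence the compact core of $\G_\ell$ satisfies
$12Q_1=\Psi(\ell)+4(q-1)^3/n^2$, where
\begin{equation}\label{cubic}
\Psi(\ell)=4-q^3+3(8x-4x^2-q^2)\,\ell+3(4x-q)\,\ell^2+3\ell^3 .
\end{equation}
Start from $q=4^{1/3}<8/5$. The coefficient of $\ell$ increases with $x\in[0,1]$. It is
negative at $x=0$, and equals $\frac34q(8-5q)>0$ at $x=q/4$. So it vanishes at some
$x_0\in(0,q/4)$. For $x=x_0$ we have $\Psi(\ell_2)<0$, where $\ell_2=(q-4x_0)/2$.

Increase $x$ slightly. Then $\Psi'(0)>0=\Psi(0)$, so $\Psi(\ell_1)>0>\Psi(\ell_2)$ for some
$\ell_1\in(0,\ell_2)$. Next increase $q$ slightly, so that in addition $\Psi(0)<0$. For
large $n$, $Q_1$ has the same signs as $\Psi$ at $0$, $\ell_1$ and $\ell_2$. The conclusion
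follows from Lemma~\ref{small}, for every small $\mu$.
\end{proof}

\begin{remark}
The interval $\mathcal N$ of Theorem~\ref{thmlength} need not contain $0$. In
\eqref{cubic} take $x=0$, so that $P=o$ lies in no dead end, and let $q$ be slightly less
than $4^{1/3}$. Then $\Psi(0)>0>\Psi(1)$. For large $n$ and small $\mu$, ground states
therefore exist for small $\ell$, disappear on exactly one open interval of lengths, and
exist from then on.
\end{remark}

\end{document}
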